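\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\pc}{\preccurlyeq}

\begin{document}

\title[The minimum property of hyperbolic polynomials]{Interlacing and the
minimum property of hyperbolic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borcea proved that a linear operator which preserves root sums and the monic
hyperbolic polynomials of each degree moves every such polynomial upward in
the spectral order. We obtain this theorem in a few lines by applying the
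operator to partial products of linear factors. The proof uses no
classification of the operators and no approximation, and multiple zeros need
no separate treatment. We also give short proofs of Borcea's two companion
theorems on hyperbolic pencils.
\end{abstract}

\maketitle

\section*{Introduction}

Many classical linear operators send polynomials with only real zeros to
polynomials of the same kind \cite{RS}, and it is natural to ask how they move
the zeros. Borcea \cite{B1} showed that, under a natural normalization, the
zeros can only spread out. The purpose of this note is to derive his theorem
directly from its hypotheses.

A polynomial is called {\em hyperbolic} if all its zeros are real. Let
$\calH_n$ be the set of monic hyperbolic polynomials of degree $n$, with
$\calH_0=\{1\}$. We list the zeros of $P\in\calH_n$, with multiplicities, as
$x_1(P)\ge\ldots\ge x_n(P)$, and we write $\si(P)$ for the sum of the zeros of
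any non-constant polynomial $P$. Let $\calA_n$ be the monoid of linear
operators $T$ on $\bC[x]$ with $T(\calH_n)\subseteq\calH_n$, and put
$$\calA'=\Big\{T\in\bigcap_{n\ge 0}\calA_n \;\Big|\;
\si(TP)=\si(P)\text{ whenever }\deg P\ge 1\Big\}.$$
For instance, $\calA'$ contains the operators $T_\la=(1-\la D)e^{\la D}$, where
$D=d/dx$ and $\la\in\bR$ (see \S 3). Zero sets are compared by means of
majorization, which has the following well-known descriptions \cite{HLP,MO}.

\begin{theorem}[Hardy--Littlewood--P\'olya]\label{hlp}
Let $P,Q\in\calH_n$ have all their zeros in an interval $I\subseteq\bR$. The
following are equivalent:
\begin{enumerate}
\item[(i)] $\sum_{i=1}^k x_i(P)\le\sum_{i=1}^k x_i(Q)$ for $1\le k\le n$, with
equality for $k=n$.
\item[(ii)] $\sum_{i=1}^n f(x_i(P))\le\sum_{i=1}^n f(x_i(Q))$ for every convex
function $f:I\to\bR$.
\end{enumerate}
\end{theorem}

When these conditions hold we write $P\pc Q$. This is the {\em spectral order}
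on $\calH_n$. Borcea's global minimum theorem states that $P\pc TP$ for all
$P\in\calH_n$ and $T\in\calA'$.

The earlier proofs known to us begin by determining the form of $T$. In
\cite{B1} a theorem of Carnicer, Pe\~na and Pinkus \cite{CPP} is used to write
$T=\varphi(D)$ with $\varphi$ in the Laguerre-P\'olya class, so that $T$ is a
limit of products of operators $T_\la$. The case of $T_\la$, announced in
\cite{BS}, is then settled by implicit differentiation, induction and a
perturbation of multiple zeros. The proof in \cite{B2} makes the same
reduction. Matrix methods, which Pereira \cite{P} applied to the results of
\cite{BS}, shorten the treatment of $T_\la$: the polynomial $T_\la P$ is the
characteristic polynomial of the matrix with diagonal entries $x_i(P)$ and all
other entries equal to $\la$, so Schur's theorem on diagonals and eigenvalues
applies. The classification of $\calA'$ and the passage to the limit are still
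needed. Alternatively, once $T$ is known to commute with $D$, one can write it
as a finite free convolution and use the fact that such convolutions preserve
the spectral order. Borcea and Br\"and\'en \cite{BB} prove this fact with the
Helton-Vinnikov theorem, and Leake and Ryder \cite{LR} obtain it from
eigenvalue inequalities for multivariate hyperbolic polynomials.

In \S 1 we prove the global minimum theorem (Theorem~\ref{orbit}) without any
of these tools. The only ingredient is one classical interlacing inequality,
whose short proof we include.

In \S 2 and \S 3 we treat the other two principal results of \cite{B1}: the
convexity of the largest zero along hyperbolic pencils (Theorem~\ref{convex})
and the characterization of pencils of logarithmic derivative type
(Theorem~\ref{local}). In \S 4 we discuss the scope of the method.

\section{Spectral order and hyperbolicity preservers}

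Our main object is the following result, which is \cite[Theorem 6]{B1}.

\begin{theorem}\label{orbit}
Let $T\in\calA'$ and $n\ge 1$. Then $P\pc TP$ for every $P\in\calH_n$.
\end{theorem}

We need a part of the Hermite-Kakeya-Obreschkoff theorem
(cf.~\cite[\S 6.3]{RS}). The familiar proof by variation of the argument
allows multiple and common zeros.

\begin{lemma}\label{inter}
Let $F\in\calH_{m+1}$ and $G\in\calH_m$. If $F-\la G$ is hyperbolic for all
$\la\in\bR$, then $x_i(G)\le x_i(F)$ for $1\le i\le m$.
\end{lemma}

\begin{proof}
Taking arguments in $(0,\pi)$, define a continuous function on the open upper
half-plane by
$$\te(z)=\sum_{j=1}^{m+1}\arg\big(z-x_j(F)\big)
-\sum_{j=1}^{m}\arg\big(z-x_j(G)\big).$$
If $\te(z)=0$, then $\la=F(z)/G(z)$ is real and $F-\la G$ has the non-real
zero $z$, which is excluded. Since $\te(z)\to\pi/2$ as $z\to\infty$ along the
imaginary axis, it follows that $\te>0$ everywhere.

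Now let $z$ tend to a real number $t$ that is not a zero of $FG$. Then
$\arg(z-a)$ tends to $\pi$ if $a>t$ and to $0$ if $a<t$. Hence $F$ has at
least as many zeros to the right of $t$ as $G$ has. If $x_i(F)<x_i(G)$, this
would fail for $t$ between these two numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orbit}]
Put $P_k=\prod_{i=1}^k\big(x-x_i(P)\big)$, so that $P_n=P$. For $1\le m<n$ and
$\la\in\bR$ we have
$$P_{m+1}-\la P_m=\big(x-x_{m+1}(P)-\la\big)P_m\in\calH_{m+1},$$
and therefore $TP_{m+1}-\la TP_m\in\calH_{m+1}$. As $TP_m\in\calH_m$,
Lemma~\ref{inter} gives
$$x_i(TP_k)\le x_i(TP_{k+1})\le\ldots\le x_i(TP)
\quad\text{for }1\le i\le k\le n.$$
Summing over $i\le k$ and using that $T$ preserves root sums, we get
$$\sum_{i=1}^k x_i(P)=\si(P_k)=\si(TP_k)\le\sum_{i=1}^k x_i(TP),$$
with equality for $k=n$. Thus $P\pc TP$.
\end{proof}

\begin{remark}\label{credit}
The argument is modelled on the standard deduction of Schur's theorem from
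Cauchy's interlacing theorem (cf.~\cite[Ch.~9]{MO}), with the polynomials
$TP_k$ in place of the characteristic polynomials of the leading principal
submatrices. That hyperbolicity preservers respect interlacing is well known;
see, e.g., \cite[Theorem 8]{Br}. The removal of one extreme zero at a time
also occurs in Borcea's induction for $T_\la$, where that zero is sent to
infinity. Our observation is that this induction can be run on $T$ itself,
which makes the structure of $\calA'$ irrelevant.
\end{remark}

\section{The largest zero along a hyperbolic pencil}

In this section and the next we assume that $n\ge 2$, and we use the following
terminology from \cite{B1}.

\begin{definition}\label{pencil}
A {\em hyperbolic pencil} is a real affine line $\calL\subset\calH_n$. A
{\em basis} of $\calL$ is a pair $\{P,Q\}$ such that
$\calL=\{P-\la Q\mid\la\in\bR\}$ and $Q$ has leading coefficient $n$.
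\end{definition}

The next statement is \cite[Theorem 2]{B1}, where it is expressed by saying
that twisted root maps are G\aa rding convex on hyperbolic pencils.

\begin{theorem}\label{convex}
For every hyperbolic pencil $\calL\subset\calH_n$ and every $T\in\calA_n$, the
function $P\mapsto x_1(TP)$ is convex on $\calL$.
\end{theorem}

We read this off from a classical partial fraction expansion. One could also
pass from that expansion to a Hermitian matrix pencil, as in \cite{K}, but
this is not necessary.

\begin{lemma}\label{frac}
Let $F\in\calH_n$, and let $G$ be a monic real polynomial of degree less than
$n$ such that $F-\la G$ is hyperbolic for all $\la\in\bR$. Then
$G\in\calH_{n-1}$ and
$$R(x):=\frac{F(x)}{G(x)}=x+b-\sum_j\frac{c_j}{x-y_j},$$
where $b\in\bR$, $c_j>0$, and the $y_j$ are among the zeros of $G$.
\end{lemma}

\begin{proof}
In the upper half-plane $G/F$ is holomorphic, non-constant and takes no
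non-zero real value. Being an open map, it omits $0$ as well. So $G$ is
hyperbolic and $\Im R$ has constant sign there. Let $0<\phi<\pi$. If
$d=n-\deg G$, then $\rho^{-d}\,\Im R(\rho e^{i\phi})\to\sin d\phi$ as
$\rho\to\infty$, which forces $d=1$ and $\Im R>0$. Likewise, if $R$ has leading
term $-c(x-y)^{-\ell}$ at a pole $y$, then
$\rho^{\ell}\,\Im R(y+\rho e^{i\phi})\to c\sin\ell\phi$ as $\rho\to 0^+$, which
forces $\ell=1$ and $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}]
The operator $T$ maps $\calL$ affinely onto a point or onto a hyperbolic
pencil. It therefore suffices to show that $r(\la)=x_1(F-\la G)$ is convex for
$F$ and $G$ as in Lemma~\ref{frac}. Put $y=x_1(G)$. By Lemma~\ref{inter},
applied to $F-\la G$ and $G$, we have $r(\la)\ge y$. On $(y,\infty)$ the
polynomial $G$ is positive, and $R$ is increasing and concave by
Lemma~\ref{frac}. Hence
$$\{(\la,x)\mid x>r(\la)\}=\{(\la,x)\mid x>y,\ R(x)>\la\}.$$
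The set on the right is convex, and so $r$ is a convex function.
\end{proof}

\section{Pencils of logarithmic derivative type}

A hyperbolic pencil is called an {\em $LD$-pencil} if it has a basis of the
form $\{P,P'\}$. By \cite[Theorem 4]{B1}, such pencils are singled out by a
local form of the minimum property.

\begin{theorem}\label{local}
A hyperbolic pencil $\calL$ is an $LD$-pencil if and only if it has a basis
$\{P,Q\}$ for which the polynomials $R_\la(x)=P(x+\la)-\la Q(x+\la)$ satisfy
$R_{\la_0}\pc R_\la$ for some $\la_0\in\bR$ and all real $\la$ near $\la_0$.
\end{theorem}

As noted in \cite{B1}, necessity follows from Theorem~\ref{orbit}. For
sufficiency we test the spectral order against logarithms, which avoids
following the individual zeros.

\begin{proof}
Let $S\in\calH_k$ with $k\ge 1$. The function
$S'(z)/S(z)=\sum_i(z-x_i(S))^{-1}$ is non-real for non-real $z$, so
$S-\la S'\in\calH_k$ for real $\la$. On polynomials of degree $k$ the operator
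$1-\la D$ raises the root sum by $k\la$, and $e^{\la D}$ lowers it by the same
amount. Thus $T_\la\in\calA'$. For a basis $\{P,P'\}$, Theorem~\ref{orbit} now
gives $R_0=P\pc T_\la P=R_\la$ for all $\la\in\bR$.

Conversely, suppose that $R_{\la_0}\pc R_\la$ for $\la$ in a bounded
neighborhood of $\la_0$. The zeros of these $R_\la$ lie in a common interval
$(-\infty,M]$. Fix $x>M$. Theorem~\ref{hlp}(ii) with $f(u)=-\log(x-u)$ yields
$R_\la(x)\le R_{\la_0}(x)$, whence
$$0=\frac{\partial}{\partial\la}R_\la(x)\Big|_{\la=\la_0}
=\big(P'-\la_0Q'-Q\big)(x+\la_0).$$
Since this holds for all $x>M$, we have $Q=(P-\la_0Q)'$. The basis
$\{P-\la_0Q,\,Q\}$ then shows that $\calL$ is an $LD$-pencil.
\end{proof}

\section{Related topics}

\subsection{Operators in bounded degree}

For a given $n$, the proof of Theorem~\ref{orbit} uses only that $T$ maps
$\calH_k$ into itself and preserves root sums there for $1\le k\le n$. The
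theorem therefore holds under this weaker assumption, with $T$ defined only on
polynomials of degree at most $n$. The conditions in lower degrees cannot
simply be dropped. The linear map with $Tx^2=x^2$, $Tx=x$ and $T1=1/2$
preserves $\calH_2$ and the root sums of quadratics, yet it sends $x^2-1$ to
$x^2-1/2$.

\subsection{Order preservation}

The theorems of \cite{B2,BB} that $P\pc Q$ implies $TP\pc TQ$ compare the
images of two different polynomials, and we have not reproved them here. It
would be interesting to know whether the general theorem of \cite{BB} also
follows from an interlacing argument as short as the one in \S 1.

\end{document}
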